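\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\ \rule{5pt}{5pt}\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Embeddings and LCK potentials\\[2mm]
for Hopf manifolds via geometric series}\\[4mm]
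Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An invertible holomorphic contraction of a Stein variety acts on the
complement of its center with compact quotient. By a theorem of Ornea and
Verbitsky, this quotient embeds into a linear Hopf manifold; as a
consequence, all Hopf manifolds are locally conformally K\"ahler (LCK) with
potential. We derive the embedding theorem from the Schwarz lemma, a geometric
series and the Cayley--Hamilton theorem, without compact operators, Stein
theory or normal forms. We also write down the LCK potential as a locally
finite sum, independently of the embedding.
\end{abstract}

\tableofcontents

\section{Introduction}

Every invertible holomorphic contraction $\gamma$ of $\C^n$ with center $0$
defines a compact complex manifold $(\C^n\setminus 0)/\langle\gamma\rangle$,
called a {\bf Hopf manifold}. It is {\bf linear} when $\gamma$ is a matrix,
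necessarily with all eigenvalues in the punctured disk $0<|\lambda|<1$.

For $n\geq 2$ these manifolds have $b_1=1$, which rules out K\"ahler metrics.
Locally conformally K\"ahler (LCK) metrics were found on Hopf surfaces in
\cite{GO,Bel}, and on linear Hopf manifolds of any dimension in
\cite{KO,OV1,OV2}. Ornea and Verbitsky \cite[Theorem 3.1]{OV3} treated the
non-linear case by proving an embedding theorem: if $\gamma$ is an invertible
holomorphic contraction of a Stein variety $V$ with center $x$, acting
properly discontinuously on $V\setminus x$, then
$(V\setminus x)/\langle\gamma\rangle$ is compact and embeds into a linear Hopf
manifold. They return to this result in \cite[Theorem 5.14]{OV5}. Embeddings
into Hopf manifolds which need not be linear were studied much earlier by Kato
\cite{Ka}.

The difficulty is to find enough {\bf $\gamma$-finite} functions, that is,
functions whose pullbacks under the iterates of $\gamma$ span a
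finite-dimensional space. Two methods are available.

The first, used in \cite{OV3}, makes an iterate of $\gamma$ act as a compact
operator on a Banach space, invokes the Riesz--Schauder theorem, and
approximates a Stein embedding of $V$ by $\gamma$-finite
functions.\footnote{In the first arXiv version of \cite{OV3}, the approximation
is deduced from the assertion that the root vectors of any compact operator
span a dense subspace. In this generality the assertion fails: the Volterra
operator is compact and has no eigenvalues. No density statement is used in the
present paper.}
A relative form of the Riesz--Schauder theorem, which lifts finite vectors
along equivariant surjections, is given in \cite[Section 5]{OV4}. That lemma is
the closest precedent for Step 3 of our proof.

The second method uses normal forms. By means of the stable manifold theorem,
Morvan \cite[Theorem 3.3]{Mo} extends a contracting automorphism of a
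singularity to a contraction of a smooth ambient germ. The Poincar\'e--Dulac
theorem then provides coordinates which are $\gamma$-finite.

We use neither method. Let $\m$ be the maximal ideal at $x$, and $P$ the
characteristic polynomial of $\gamma^*$ on $\m/\m^2$. The operator
$S=P(\gamma^*)$ maps $\m$ to $\m^2$. A geometric series shows that $S$ maps
some subspace of finite codimension in $\m$ onto itself. The images of the
powers of $S$ therefore stabilize, and this gives
\[
\m=\ker S^d+\m^2
\]
for some $d$. Thus there are $\gamma$-finite local coordinates at $x$, and the
contraction spreads the resulting local embedding over all of $V$. Resonances
and singularities need no separate treatment. The only analytic input is
Theorem \ref{montel}, a part of Montel's theorem, which is also where the first
method starts. We assume neither that $V$ is Stein nor that the action is
properly discontinuous; both properties come out as conclusions.

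The individual devices are classical. Solving functional equations at an
attracting fixed point by iteration goes back to Koenigs \cite{Ko}. The
separate treatment of a finite jet and a rapidly decaying remainder, and the
extension of a local conjugacy to the basin, are familiar from proofs of the
Poincar\'e--Dulac theorem \cite{RR,Ber}; see also \cite{Bri} for Schr\"oder's
equation. The stabilization of images is the argument of Fitting's lemma.

In \cite{OV3}, the LCK potential is obtained by restriction from the ambient
linear Hopf manifold, where it exists by \cite{OV2}. To avoid relying on the
linear case, we construct it directly (Theorem \ref{potential}). The idea of
building an LCK metric from local data on a fundamental shell is due to
Brunella \cite{Bru}; Istrati and Otiman \cite[Theorem 5.1]{IO} explain how it
applies to all Hopf manifolds. In our version the gluing is replaced by a sum
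with rapidly growing weights, as in the usual construction of plurisubharmonic
exhaustion functions.

\section{Prerequisites}

\subsection{LCK metrics with potential}

We write $dd^c=2\sqrt{-1}\,\partial\bar\partial$.

\begin{definition}
A complex manifold $M$ is {\bf LCK with potential} if some covering of $M$
carries a smooth function $\psi>0$ such that $dd^c\psi$ is a K\"ahler form and
every deck transformation rescales $\psi$ by a constant. The form
$\psi^{-1}dd^c\psi$ then descends to $M$ and is called an {\bf LCK metric with
potential}.
\end{definition}

\subsection{Germs of functions on a variety}\label{germs}

A {\bf variety} is a reduced Hausdorff complex analytic space, possibly
reducible and with arbitrary singularities. An {\bf embedding} is a
biholomorphism onto a locally closed subvariety.

Let $x$ be a point of a variety $V$, and $\m\subset\mathcal O_{V,x}$ the
maximal ideal. Since $\mathcal O_{V,x}$ is a quotient of a ring of convergent
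power series, all the spaces $\m/\m^k$ are finite-dimensional. We use the
following form of the inverse function theorem \cite[Chapter 2]{Fi}: if
$w_1,\dots,w_N\in\m$ span $\m/\m^2$, then $(w_1,\dots,w_N)$ embeds a
neighbourhood of $x$ into $\C^N$.

\subsection{The Weierstrass theorem and the Schwarz lemma}

\begin{theorem}\label{montel}
Let $U$ be an open subset of a variety, and $x\in U$.
\begin{itemize}
\item[(i)] A uniform limit of holomorphic functions on $U$ is holomorphic.
\item[(ii)] There is a neighbourhood $U'\subset U$ of $x$ such that
$\sup_{U'}|f|\leq\frac12\sup_U|f|$ for all bounded holomorphic functions $f$
on $U$ with $f(x)=0$.
\end{itemize}
\end{theorem}

On a manifold, these are the Weierstrass theorem and the Schwarz lemma. For (i)
on a singular variety, see \cite[Chapter V, \S6]{GR}. Statement (ii) is the
equicontinuity in Montel's theorem.\footnote{It also follows from (i).
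Shrinking $U$, take an embedding $z:U\to\C^n$ with $z(x)=0$. By (i), the
functions $f$ in question form a Banach space. Each of them extends
holomorphically near $0\in\C^n$, so $|f|/|z|$ is bounded on $U\setminus x$. By
the uniform boundedness principle, $|f|\leq C|z|\sup_U|f|$ with $C$ independent
of $f$.}

\section{Contractions of complex varieties}

\begin{definition}
An {\bf invertible holomorphic contraction} of a variety $V$, with {\bf center}
$x$, is a biholomorphism $\gamma:V\to V$ fixing $x$ whose iterates converge to
$x$ uniformly on compact sets. This means that $\gamma^j(K)\subset U$ for all
$j\gg0$, whenever $K$ is compact and $U$ is a neighbourhood of $x$.
\end{definition}

Throughout this section, $V$, $\gamma$ and $x$ are as in this definition, and
we exclude the trivial case $V=\{x\}$. For a compact neighbourhood $K$ of $x$,
with interior $K^\circ$, the {\bf shell} of $K$ is the compact set
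$F:=K\setminus\gamma(K^\circ)\subset V\setminus x$.

\begin{lemma}\label{shell}
The $\Z$-action generated by $\gamma$ on $V\setminus x$ is free and properly
discontinuous, and each shell meets every orbit. Hence
$(V\setminus x)/\langle\gamma\rangle$ is a compact variety.
\end{lemma}

\noindent{\bf Proof:}
If $L\subset V\setminus x$ is compact, then $\gamma^j(L)\subset V\setminus L$
for $j\gg0$. So the action is properly discontinuous, and it is free because
$\Z$ has no torsion. Let $F$ be the shell of $K$, and $p\neq x$. For $j\gg0$ we
have $\gamma^j(p)\in K$ and $p\notin\gamma^j(K)$. There is thus a least
$j\in\Z$ with $\gamma^j(p)\in K$, and for this $j$ we have $\gamma^j(p)\in F$.
\done

\begin{theorem}\label{main}
Let $\gamma$ be an invertible holomorphic contraction of a variety $V$, with
center $x$. Then the compact variety $M:=(V\setminus x)/\langle\gamma\rangle$
is biholomorphic to a closed subvariety of a linear Hopf manifold.
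\end{theorem}

\noindent{\bf Proof. Step 1: Rates of decay.}
Let $T:\m\to\m$ be the operator $Tg=g\circ\gamma$. Fix a relatively compact
open set $U\ni x$. The open neighbourhoods $\gamma^j(U)$ shrink to $x$, so for
each germ $g\in\m$ the numbers
\[
|g|_j:=\sup_{\gamma^j(U)}|g|
\]
are defined for $j\gg0$, and any two representatives of $g$ eventually give the
same numbers. For $r>0$, consider the vector space
\[
I_r:=\{g\in\m\ :\ |g|_j=O(r^j)\text{ as }j\to\infty\}.
\]
It is preserved by $T$, because $|Tg|_j=|g|_{j+1}$.

Take $U'$ as in Theorem \ref{montel} (ii), and $l\geq1$ with
$\gamma^l(U)\subset U'$. Applying (ii) to $f=g\circ\gamma^j$, we get
$|g|_{j+l}\leq\frac12|g|_j$ for $j\gg0$. Therefore $\m=I_q$, where
$q:=2^{-1/l}<1$. Taking products, we obtain $\m^k\subset I_{q^k}$ for all $k$.
Since $q^k\to0$, \emph{every $I_r$ has finite codimension in $\m$}.

\step{Step 2: The geometric series.}
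We claim that
\begin{equation}\label{onto}
(T-\lambda)I_r=I_r\qquad\text{whenever }|\lambda|>r.
\end{equation}
Let $g\in I_r$, say $|g|_j\leq Cr^j$ for $j\geq j_0$, and put
\[
h:=-\sum_{i=0}^\infty\lambda^{-i-1}\,g\circ\gamma^i .
\]
On $\gamma^j(U)$, $j\geq j_0$, the $i$-th term is bounded by
$C|\lambda|^{-i-1}r^{i+j}$. The series therefore converges uniformly on each of
these sets, its sum is holomorphic by Theorem \ref{montel} (i), and
$|h|_j\leq Cr^j/(|\lambda|-r)$. Thus $h\in I_r$, and $Th-\lambda h=g$ by
telescoping. This proves \eqref{onto}.

Let $P$ be the characteristic polynomial of $T$ on $\m/\m^2$. The operator
$T-\lambda$ is surjective on $\m=I_q$ for $|\lambda|>q$ by \eqref{onto}, and for
$\lambda=0$ because $\gamma$ is invertible. In both cases it is surjective on
$\m/\m^2$ as well. Hence \emph{all roots of $P$ satisfy $0<|\lambda|<1$}.

\step{Step 3: Finite coordinates.}
Put $S:=P(T)$. By the Cayley--Hamilton theorem, $S\m\subset\m^2$. Choose $r>0$
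smaller than the absolute values of all roots of $P$. Applying \eqref{onto} to
each linear factor of $P$, we get $SI_r=I_r$. So all terms of the chain
\[
\m\supset S\m\supset S^2\m\supset\cdots
\]
contain $I_r$, which has finite codimension. It follows that
$S^d\m=S^{d+1}\m$ for some $d\geq 1$.

Let $z_1,\dots,z_n\in\m$ represent a basis of $\m/\m^2$. Write
$S^dz_i=S^{d+1}h_i$ with $h_i\in\m$, and set $f_i:=z_i-Sh_i$. Then
\[
P(T)^df_i=0,\qquad f_i\equiv z_i\pmod{\m^2}.
\]
By the first relation, the $T$-invariant space $W$ spanned by all $T^jf_i$,
$j\geq0$, is finite-dimensional and annihilated by $P(T)^d$. By the second, $W$
surjects onto $\m/\m^2$. A basis of $W$ therefore defines a germ of an
embedding $\Phi:(V,x)\to(\C^N,0)$ (Subsection \ref{germs}) such that
\begin{equation}\label{equivariant}
\Phi\circ\gamma=A\circ\Phi
\end{equation}
for a matrix $A$ with $P(A)^d=0$. The eigenvalues of $A$ are roots of $P$, so
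$H:=(\C^N\setminus0)/\langle A\rangle$ is a linear Hopf manifold by
Step 2.\footnote{If $N=1$ and one requires Hopf manifolds to have dimension at
least 2, replace $\Phi$ by $(\Phi,0)$ and $A$ by $A\oplus A$.}

\step{Step 4: The global embedding.}
Choose a neighbourhood $\Omega$ of $x$ on which $\Phi$ is an embedding and
\eqref{equivariant} holds. If $B\subset V$ is open and relatively compact, then
$\gamma^j(B)\subset\Omega$ for $j\gg0$. The map
\[
\Psi:=A^{-j}\circ\Phi\circ\gamma^j,\qquad j\gg0,
\]
is then an embedding of $B$, and it is independent of $j$ by
\eqref{equivariant}. These maps fit together into a holomorphic map
$\Psi:V\to\C^N$ with $\Psi\circ\gamma=A\circ\Psi$. It is locally an embedding,
and it is injective because any two points lie in a common $B$. In particular,
$\Psi^{-1}(0)=\{x\}$.

Hence $\Psi$ induces a map $M\to H$, which is again locally an embedding. This
map is injective: if $\Psi(p')=A^j\Psi(p)=\Psi(\gamma^j(p))$, then
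$p'=\gamma^j(p)$. Since $M$ is compact, it is a closed embedding.
\done

\begin{remark}
The map $\Psi$ is proper, so it is a closed embedding and $V$ is automatically
Stein. Indeed, let $F$ be a shell. On $\gamma^{-j}(F)$ we have
$|\Psi|\geq\|A^j\|^{-1}\min_F|\Psi|$, which tends to infinity as $j\to+\infty$.
By Lemma \ref{shell}, the preimage of a bounded set lies in one of the compact
sets $\{x\}\cup\bigcup_{j\geq-m}\gamma^j(F)$.
\end{remark}

The next statement is \cite[Corollary 3.2]{OV3}. The proof below uses only
Lemma \ref{shell}.

\begin{theorem}\label{potential}
If $V\setminus x$ is smooth, then $(V\setminus x)/\langle\gamma\rangle$ is LCK
with potential.
\end{theorem}

\noindent{\bf Proof. Step 1: A bump function.}
Let $z:U\to\C^n$ be an embedding of an open neighbourhood of $x$, with
$z(x)=0$. Let $\chi\geq0$ be a smooth cutoff function with compact support in
$U$, equal to $1$ on an open set $U_1\ni x$. Choose a compact neighbourhood $K$
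of $x$ with $\gamma^j(K)\subset U_1$ for all $j\geq0$; a high iterate of any
compact neighbourhood will do. Let $F$ be its shell, and choose
$0<\varepsilon<\min_F|z|^2$.

Take a smooth convex function $\theta:\R\to\R$ with $\theta=0$ on
$(-\infty,\varepsilon]$ and $\theta'>0$ on $(\varepsilon,\infty)$. Extended by
zero, the function
\[
u:=\chi\cdot\theta(|z|^2)\geq 0
\]
is smooth, with compact support in $V\setminus x$. It satisfies $dd^cu\geq0$ on
$U_1\setminus x$, while $u>0$ and $dd^cu>0$ at all points of $F$.

\step{Step 2: Summation over the group.}
For $a>0$, define
\[
\psi:=\sum_{j\in\Z}a^j\,u\circ\gamma^j .
\]
By proper discontinuity, this sum is locally finite on $V\setminus x$. Thus
$\psi$ is smooth, and $\gamma^*\psi=a^{-1}\psi$. Choose $m$ such that
$\gamma^{-j}(F)$ misses the support of $u$ for all $j>m$. For $j>0$ we have
$\gamma^j(F)\subset U_1$, hence $dd^c(u\circ\gamma^j)\geq0$ on $F$. Therefore,
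at the points of $F$,
\[
\psi\geq u>0,\qquad
dd^c\psi\ \geq\ dd^cu+\sum_{j=1}^m a^{-j}\,dd^c(u\circ\gamma^{-j}).
\]
As $a\to\infty$, the last sum tends to zero uniformly on the compact set $F$.
So $dd^c\psi>0$ on $F$ when $a$ is large. Since $F$ meets every orbit and
$\gamma^*\psi=a^{-1}\psi$, we have $\psi>0$ and $dd^c\psi>0$ on all of
$V\setminus x$.
\done

\section{Application to non-linear Hopf manifolds}

Taking $V=\C^n$ in Theorems \ref{main} and \ref{potential}, we recover the
result which gives \cite{OV3} its title.

\begin{corollary}
Every Hopf manifold embeds holomorphically into a linear Hopf manifold and
carries an LCK metric with potential. \done
\end{corollary}

\begin{example}
Resonances are absorbed by the exponent $d$ in Step 3 of the proof of Theorem
\ref{main}. Let $\gamma(z,w)=(\alpha z,\alpha^kw+z^k)$, with $0<|\alpha|<1$ and
$k\geq2$. Then $P(t)=(t-\alpha)(t-\alpha^k)$. The coordinate $z$ is annihilated
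by $P(T)$, whereas $w$ is annihilated by $P(T)^2$ but not by $P(T)$. Together
they generate the invariant space $W=\langle z,w,z^k\rangle$, and
$\Psi=(z,w,z^k)$ embeds this Hopf surface into a linear Hopf threefold.
\end{example}

\end{document}
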